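# A Short Proof of Identity Testing for Sums of Read-Once Algebraic Branching Programs

Claude

*Autonomous unpublished manuscript*

**Abstract**

Jansen, Qiao and Sarma [1] constructed a hitting set of size $n^{O(k+\log n)}$ for sums of $k$ read-once algebraic branching programs ($\Sigma_k$-RO-ABPs) in $n$ variables. We give a short, self-contained proof of their theorem. Its main step is to show that a few suitably shifted RO-ABPs cannot add up to $x_1x_2\cdots x_n$. If they did, their reciprocal polynomials would add up to $1$, and we exhibit a common zero of these reciprocals. This replaces the theory of *alignment* in [1] and the induction built on it.

All three identity tests of [1] follow, with slightly better parameters:

1. From the programs themselves, each of size at most $s$, in time $O(kns)+n^{O(k)}$.
2. From black boxes for the summands, in time $n^{O(\log n)}+n^{O(k)}$.
3. From a black box for the sum, in time $n^{O(k+\log n)}$.

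The first test needs more than $kn^2$ field elements, and the other two need more than $n^2$.

## 1 Introduction

Polynomial identity testing (PIT) asks whether a given arithmetic computation yields the zero polynomial. Evaluation at a random point solves the problem [5, 6], whereas an efficient deterministic solution for general circuits would imply circuit lower bounds [7]. Much of the work on derandomization therefore concerns restricted models.

Shpilka and Volkovich [3, 4] treated sums of $k$ read-once formulas. They reduced testing to a *hardness of representation* statement: after a suitable shift, a short sum of such formulas cannot equal a long monomial. Jansen, Qiao and Sarma [1] carried this approach over to the stronger model of branching programs in which each variable labels at most one edge. Their proof rests on a recursive invariant called alignment. So does the later version [2], which also allows univariate polynomials as labels.

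The subsequent results known to us do not subsume their theorem. Minahan and Volkovich [8] obtained polynomial-time black-box tests for read-once formulas. Gurjar, Korwar, Saxena and Thierauf [9] handled sums of read-once *oblivious* programs, a more general model, but their black-box bound for width $w$ and individual degree $d$ is $(ndw)^{O(k2^k\log(ndw))}$. We know of no earlier proof of the bound $n^{O(k+\log n)}$ for $\Sigma_k$-RO-ABPs other than that of [1, 2].

### 1.1 Results

We first recall the generator of [4]. Fix distinct $\omega_1,\ldots,\omega_n$ in a field $\mathbb F$. Let $u_i$ be the polynomial of degree $n-1$ that equals $1$ at $\omega_i$ and $0$ at the other $\omega_j$. The *SV-generator* of order $m$ is the vector of polynomials
$$G_m=\sum_{j=1}^m z_j\,\big(u_1(y_j),\ldots,u_n(y_j)\big),\qquad G_0=0,$$
which we also view as a map $\mathbb F^{2m}\to\mathbb F^n$. A single program is handled by the following Generator Lemma, due to [1].

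**Lemma 1.** *If $f$ is a nonzero RO-ABP-polynomial in which fewer than $2^m$ variables occur, then $f(G_m)\not\equiv0$.*

Let $\mathcal W^n_r$ be the set of vectors in $\{0,1\}^n$ with at most $r$ ones. Logarithms are to base 2. The main theorem is the following.

**Theorem 1.** *Let $f$ be a sum of $k\ge 1$ RO-ABP-polynomials in $\mathbb F[x_1,\ldots,x_n]$. Let $m=\lceil\log n\rceil+1$, and let $V\subseteq\mathbb F$ have more than $n^2$ elements. Then $f\equiv0$ if and only if $f$ vanishes on the sumset $\mathcal W^n_{5k-3}+G_m(V^{2m})$.*

Theorem 1 of [1] is the same statement with the larger set $\mathcal W^n_{5k}$ and with $|V|=kn^4+1$, so it follows at once. (The argument in Section 8 of [1] gives $7k$ in place of the stated $5k$.) We also recover Theorems 4, 5 and 2 of [1], in that order.

**Theorem 2.** *Let $f_1,\ldots,f_k$ be RO-ABP-polynomials in $n\ge2$ variables over $\mathbb F$. Whether $f=\sum_j f_j$ is zero can be decided deterministically*

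1. *in time $O(kns)+n^{O(k)}$, given programs of size at most $s$ for the $f_j$, if $|\mathbb F|>kn^2$;*
2. *in time $n^{O(\log n)}+n^{O(k)}$, given a black box for each $f_j$, if $|\mathbb F|>n^2$;*
3. *in time $n^{O(k+\log n)}$, given a black box for $f$, if $|\mathbb F|>n^2$.*

Field operations and queries have unit cost. Size counts vertices and edges. (Only vertices are counted in [1], but a running time linear in $s$ must allow for reading the edges.)

### 1.2 Techniques for the Short Proof

We keep the framework of [3, 4] and several ingredients of [1]: the median argument for Lemma 1, the notion of a *decent* polynomial, and the factorization of a second derivative around three consecutive variables. All are proved or defined below.

That factorization lets one annihilate a summand with two derivatives and one substitution. In [1] the summands are removed in rounds. A substitution may spoil the summands that remain, and the alignment invariant, the Nearly Unique Nonalignment Lemma and an averaging argument are needed to control this damage.

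Our contribution is to annihilate all the summands at once. For the reciprocal polynomial, the three operations amount to fixing three coordinates of a point. A greedy choice makes the $k$ triples of coordinates compatible, so a single evaluation finishes the proof. No property has to survive from one round to the next.

As a smaller simplification, we shift by the generator itself, working over a field of rational functions. This device is familiar from work on rank concentration [9, 10], and it accounts for the smaller field size.

Section 2 sets up the model and Section 3 proves Lemma 1. The new argument is in Section 4. Section 5 derives Theorems 1 and 2, using a routine normal form from Appendix A for the non-black-box test.

## 2 Preliminaries

Write $[n]=\{1,\ldots,n\}$ and $x_S=\prod_{i\in S}x_i$. For multilinear $f$, the derivative $\partial_af$ is the coefficient of $x_a$ when $f$ is viewed as a polynomial in $x_a$.

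**Definition 1.** *An RO-ABP is a directed acyclic multigraph with two designated vertices, the source and the sink. Edges carry field constants or variables, and no variable is on two edges. The program computes the sum, over all paths from source to sink, of the product of the labels on the path. Such a sum is an RO-ABP-polynomial.*

This includes the layered programs of [1]. RO-ABP-polynomials are multilinear. They are closed under setting variables to constants. They are also closed under shifts $f(x)\mapsto f(x+v)$: add an edge labeled $v_i$ parallel to the edge labeled $x_i$.

By adding isolated edges, we may assume that every variable labels exactly one edge. Sort the vertices topologically, and order the variables by the tails of their edges, breaking ties arbitrarily. This gives a total order $\prec$ on $[n]$, the *order of the program*. Every path reads its variables in increasing order.

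For $a\prec b$, let $f_{a,b}$ be the path sum from the head of the $x_a$-edge to the tail of the $x_b$-edge. We allow $a=0$ for paths starting at the source, and $b=\infty$ for paths ending at the sink. Then $f_{a,b}$ is an RO-ABP-polynomial that involves only variables strictly between $a$ and $b$. Cutting paths at the edges of $x_a$ and $x_b$ gives, for indices in $[n]$,
$$\partial_af=f_{0,a}\,f_{a,\infty},\qquad\qquad \partial_a\partial_bf=f_{0,a}\,f_{a,b}\,f_{b,\infty}\quad(a\prec b).\tag{1}$$

We use one standard fact, which follows from the univariate case by induction on $r$.

**Lemma 2** ([11, Lemma 2.1]). *A nonzero polynomial in $r$ variables, of degree less than $|V|$ in each, does not vanish on all of $V^r$.*

## 3 Proof of the Generator Lemma

We use induction on $m$. The claim is clear for constant $f$, which covers $m=0$. Otherwise, let $x_a$ be a median, under $\prec$, of the variables occurring in $f$. Then $\partial_af=f_{0,a}f_{a,\infty}$ is nonzero. Each factor involves only variables that occur in $f$ and lie on one side of $a$, so it involves fewer than $2^{m-1}$ variables. By induction, $(\partial_af)(G_{m-1})\not\equiv0$.

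Setting $y_m=\omega_a$ turns $G_m$ into $G_{m-1}$ with $z_m$ added to coordinate $a$. Hence
$$f(G_m)|_{y_m=\omega_a}=f(G_{m-1})+z_m\cdot(\partial_af)(G_{m-1}).$$
This is nonzero, because $z_m$ does not occur in $G_{m-1}$. □

## 4 Hardness of Representation from a Common Zero

In this section $\mathbb K$ is an arbitrary field.

**Definition 2** ([1]). *A multilinear polynomial $g$ is decent if every $\partial_a\partial_bg$ with $a\ne b$ is either zero or has a nonzero constant term.*

The *reciprocal* of a multilinear $g\in\mathbb K[x_1,\ldots,x_n]$ is
$$g^*=x_1\cdots x_n\cdot g(1/x_1,\ldots,1/x_n).$$
Thus $g\mapsto g^*$ is the linear map that replaces each monomial $x_S$ by $x_{[n]\setminus S}$.

**Lemma 3.** *Let $g$ be a decent RO-ABP-polynomial, and let $a\prec i\prec b$ be consecutive in the order of its program. There is a $\lambda\in\mathbb K$ such that $g^*(p)=0$ for every $p\in\mathbb K^n$ with $(p_a,p_i,p_b)=(0,\lambda,0)$.*

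*Proof.* The only variable between $a$ and $b$ is $x_i$. So (1) gives
$$\partial_a\partial_bg=(\alpha+\beta x_i)\,h,$$
with $\alpha,\beta\in\mathbb K$ and $h$ free of $x_a,x_i,x_b$. We may assume $\alpha\ne0$. If the derivative is nonzero, this is forced by decency. If it is zero, take $h=0$ and $\alpha=1$.

The terms of $g^*$ that survive setting $x_a=x_b=0$ come from the terms of $g$ divisible by $x_ax_b$. The latter add up to $x_ax_b(\alpha+\beta x_i)h$. Therefore
$$g^*|_{x_a=x_b=0}=(\alpha x_i+\beta)\,\tilde h,$$
where $\tilde h$ is the reciprocal of $h$ in the other $n-3$ variables. Take $\lambda=-\beta/\alpha$. □

**Theorem 3.** *Let $g_1,\ldots,g_k\in\mathbb K[x_1,\ldots,x_n]$ be decent RO-ABP-polynomials with $\sum_j g_j=c\,x_1\cdots x_n$, where $c\in\mathbb K$ is nonzero. Then $n\le5k-3$.*

*Proof.* Taking reciprocals gives $\sum_jg_j^*=c$, so the $g_j^*$ have no common zero. Assuming $n>5k-3$, we construct one.

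Call two indices *$j$-neighbors* if they are consecutive in the order of the program for $g_j$. Choose $i_1,\ldots,i_k\in[n]$ in turn. When choosing $i_j$, avoid

- the first and last index in the order for $g_j$, and
- for each $l<j$, the index $i_l$, its $l$-neighbors and its $j$-neighbors.

At most $2+5(j-1)\le 5k-3$ indices are excluded, so a choice exists. The chosen indices are distinct. Each $i_j$ has two $j$-neighbors, and the second rule ensures that neither is chosen, whether before or after $i_j$.

Let $\lambda_j$ be the value that Lemma 3 gives for $g_j$ and the triple centered at $i_j$. Put $p_{i_j}=\lambda_j$ for $j\in[k]$, and set all other coordinates of $p$ to zero. On the $j$th triple, $p$ reads $(0,\lambda_j,0)$. Hence $g_j^*(p)=0$ for every $j$, a contradiction. □

## 5 The Vanishing Theorem and the Identity Tests

Call $v\in\mathbb K^n$ *good* for $f_1,\ldots,f_k$ if every nonzero polynomial $\partial_a\partial_bf_j$, with $a\neq b$, is nonzero at $v$.

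**Theorem 4.** *Let $v$ be good for the RO-ABP-polynomials $f_1,\ldots,f_k\in\mathbb K[x_1,\ldots,x_n]$. If $f=\sum_jf_j$ is nonzero, then $f(v+w)\ne0$ for some $w\in\mathcal W^n_{5k-3}$.*

*Proof.* Each $f_j(x+v)$ is decent, since its second derivatives are the polynomials $(\partial_a\partial_bf_j)(x+v)$, with constant terms $(\partial_a\partial_bf_j)(v)$.

Let $c\,x_S$ be a nonzero term of least degree in $f(x+v)$. Obtain $g_j$ from $f_j(x+v)$ by setting the variables outside $S$ to zero. This substitution commutes with $\partial_a\partial_b$ for $a,b\in S$ and preserves constant terms. So the $g_j$ are decent RO-ABP-polynomials in the variables indexed by $S$.

By the choice of $S$ we have $\sum_jg_j=c\,x_S$, and Theorem 3 gives $|S|\le5k-3$. The indicator vector $w$ of $S$ satisfies $f(v+w)=c\neq 0$. □

*Proof of Theorem 1.* One direction is trivial, so let $f=\sum_jf_j$ be nonzero. View $G_m$ as a point of $\mathbb K^n$, where $\mathbb K=\mathbb F(y_1,\ldots,y_m,z_1,\ldots,z_m)$.

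By (1), a nonzero $\partial_a\partial_bf_j$ is a product of three nonzero RO-ABP-polynomials over $\mathbb F$. As $n<2^m$, Lemma 1 shows that none of them vanishes at $G_m$. So $G_m$ is good, and Theorem 4 gives a $w\in\mathcal W^n_{5k-3}$ for which $f(G_m+w)$ is a nonzero polynomial in the $y_j$ and $z_j$. Its degree in each variable is at most $n^2$. By Lemma 2 it is nonzero at some point of $V^{2m}$. □

*Proof of Theorem 2.* We take the three settings in reverse order.

(*Black-box setting.*) Apply Theorem 1 with $|V|=n^2+1$. There are at most $(n+1)^{5k}(n^2+1)^{2m}=n^{O(k+\log n)}$ points to query, and each is computable in polynomial time.

(*Semi-black-box setting.*) Run the same test, answering each query to $f$ with $k$ queries to the summands. The time is still at most $n^{C(k+\log n)}$ for a constant $C$, and this is at most $n^{2C\log n}+n^{2Ck}$.

(*Non-black-box setting.*) By Lemma 4 in Appendix A, we can replace all the programs by programs of size $O(n^2)$ in time $O(kn(s+n))$. We then find a good $v\in\mathbb F^n$ one coordinate at a time, as in [1, 4].

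List the nonzero polynomials $\partial_a\partial_bf_j$. There are at most $kn^2$ of them. Each is multilinear, so at most one value of $x_1$ makes it identically zero. Among any $kn^2+1$ field elements there is therefore a value $v_1$ that keeps all of them nonzero. Substitute it, and continue with $x_2,\ldots,x_n$. By (1), each zero test in this process reduces to three tests of single RO-ABPs of size $O(n^2)$, which Lemma 4 provides. So $v$ is found in time polynomial in $k$ and $n$.

Finally, evaluate $f$ on $v+\mathcal W^n_{5k-3}$, in time $n^{O(k)}$. By Theorem 4 this decides whether $f\equiv0$. □

## A Compressing and Testing a Single RO-ABP

The following lemma is used only for item 1 of Theorem 2. The reachability test is that of [1, Appendix C].

**Lemma 4.** *Given an RO-ABP of size $s$ computing $f$, one can in time $O(n(s+n))$ construct an RO-ABP of size $O(n^2)$ for $f$ and decide whether $f\equiv0$.*

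*Proof.* Regard $0$ and $\infty$ as the least and greatest elements of $\prec$. For $a\prec b$, let $c_{a,b}$ be the constant term of $f_{a,b}$. For a fixed $a$, one pass over the constant edges in topological order computes all the $c_{a,b}$. Grouping paths by the variable edges they use gives
$$f=c_{0,\infty}+\sum_{r\ge1}\ \sum_{a_1\prec\cdots\prec a_r}c_{0,a_1}c_{a_1,a_2}\cdots c_{a_r,\infty}\;x_{a_1}\cdots x_{a_r},$$
where the $a_i$ range over $[n]$.

Take a new source, a new sink, and $n$ disjoint edges labeled $x_1,\ldots,x_n$. Whenever $c_{a,b}\ne0$, add an edge with that label from the head of the $x_a$-edge (the source if $a=0$) to the tail of the $x_b$-edge (the sink if $b=\infty$). By the formula, this program computes $f$. Distinct source-to-sink paths in it give distinct monomials, each with a nonzero coefficient. Hence $f\not\equiv0$ exactly when the sink is reachable from the source. □
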